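# The Degrees of Freedom of Interference and X Networks with Partial CSIT

Claude

*Autonomous unpublished manuscript*

**Index Terms:** $K$-user interference channel, X network, interference alignment, partial CSIT, Grassmann manifold, aligned images.

## Abstract

The degrees of freedom (DoF) of the $K$-user interference channel are known when the channel state information at the transmitters (CSIT) is perfect and when it has finite precision. We determine them for every intermediate quality, that is, for an error variance of order $P^{-\alpha}$ at transmit power $P$, with $0\le\alpha\le1$. With $N$ antennas per node, the DoF region consists of the tuples in which any $s\ge1$ users together have at most $N(1+\alpha(s/2-1)^+)$ DoF. The sum DoF is therefore $N(1-\alpha+\alpha K/2)$. We also show that the single-antenna X network with $M$ transmitters and $2\le K\le M$ receivers has sum DoF $1-\alpha+\alpha MK/(M+K-1)$. In both networks, the CSIT matters only through its accuracy on one point of a Grassmann manifold per receiver. The converses hold for arbitrary codes.

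## I. Introduction

When the transmitters know the channel exactly, interference alignment (IA) yields large gains at high signal-to-noise ratio. The $K$-user interference channel (IC) with $N$ antennas per node has $KN/2$ DoF [2]. The single-antenna X network, in which each of $M$ transmitters has a message for each of $K$ receivers, has $MK/(M+K-1)$ DoF [3]. CSIT is never exact, however. Its quality is commonly described by an exponent $\alpha\in[0,1]$, the error variance being of order $P^{-\alpha}$. This paper determines how the DoF of these networks depend on $\alpha$.

Several works address achievability. It is shown in [4], [5] that IA tolerates quantized CSIT if the feedback rate grows with $\log P$. Rezaee and Guillaud [1] observed that alignment depends on the interfering channels of a receiver only through their row space, which is a point on a Grassmann manifold. They bounded the interference leakage by the error on this point, and deduced that a fraction $\alpha$ of the full feedback rate retains a fraction $\alpha$ of the DoF of their scheme. Superposing a common message, as in rate splitting [6], [7], gives $1-\alpha+\alpha K/2$ DoF on the single-antenna IC.

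Less is known about converses. Davoodi and Jafar [8] introduced the aligned images method to settle a conjecture of Lapidoth, Shamai and Wigger [9]. They showed that a broadcast channel with $K$ single-antenna users has at most $1+(K-1)\alpha$ DoF. By transmitter cooperation, this bound also applies to single-antenna interference and X networks, where it is tight at $\alpha=0$. Later extensions cover $K$ users with unequal link strengths at $\alpha=0$ [10], two multi-antenna users with partial CSIT [11], and general sum-set inequalities [12]. To our knowledge, no matching converse was available for $0<\alpha<1$, either for the IC with $K\ge3$ or for the $2\times2$ X network. For many users, these results only place the DoF per user between $\alpha/2$ and $\min\{\alpha,1/2\}$.

We close this gap, and state our CSIT model using the row-space reduction of [1]. Our contributions are the following.

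- We determine the whole DoF region of the $K$-user IC with $N$ antennas per node, for all $K$, $N$ and $\alpha$.
- We determine the sum DoF of every single-antenna X network with at least as many transmitters as receivers, for all $\alpha$.
- We show that these values depend only on how accurately the row spaces are known. The achievable scheme uses nothing else, while the converse allows the direct links of the IC to be known exactly.

The new part is the converse. The achievable scheme is a standard combination of rate splitting with the alignment schemes of [2], [3], and we include its proof for completeness.

Section II gives the system model and Section III the CSIT model. Section IV analyzes the leakage. The DoF results are stated and proved in Section V, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* Logarithms are in base 2, $(x)^+=\max\{x,0\}$, and $H(\cdot)$ is entropy. $\|\cdot\|$ is the Euclidean or spectral norm. $\|\cdot\|_\infty$ is the largest absolute value of the real and imaginary parts of the entries. The floor function acts separately on each real and imaginary part.

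## II. System Model

There are $M$ transmitters and $K$ receivers, each with $N$ antennas. In slot $t$, receiver $k$ observes

$$
\mathbf y_k(t)=\sum_{j=1}^M\mathbf H_{kj}(t)\mathbf x_j(t)+\mathbf n_k(t),\tag{1}
$$

where the noise is i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf I_N)$. Each transmitter has average power at most $P$.

Transmitter $j$ holds a message $W_{kj}$ for receiver $k$, and all messages are independent and uniform. In the X network all $MK$ messages are present. In the IC, $M=K$ and $W_{kj}$ is constant for $j\ne k$. We write $W_k$ for the messages intended for receiver $k$, and $R_k$ for their total rate. We write $W^{-j}$ for all messages held by transmitters other than $j$.

The transmitters share side information $S(t)$ about the channel of slot $t$. The pairs formed by the channel and $S(t)$ are i.i.d. over $t$ and independent of the messages and the noise. Their law may depend on $P$. As is customary for aligned images bounds, we exclude degenerate channels. There is a constant $\Delta$, independent of $P$, such that the channel coefficients of a slot have a joint density at most $\Delta$, and the singular values of every $\mathbf H_{kj}(t)$ lie in $[1/\Delta,\Delta]$.

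For a code of length $n$, let $S$ and $\mathcal H$ denote the entire sequences of side information and channels. The codeword of transmitter $j$ is a function of its messages and of $S$, so non-causal CSIT is allowed. The receivers know $S$ and $\mathcal H$. There is no other feedback. The DoF region is the closure of the set of limits of $(R_k/\log P)_k$, as $P\to\infty$, over achievable rates.

## III. Grassmannian Description of the CSIT

### A. Reduction to the row space

Let $\mathcal J_k$ be the set of transmitters that can interfere at receiver $k$. It is $\{j:j\neq k\}$ in the IC and $\{1,\dots,M\}$ in the X network. Concatenate the corresponding channels, and factor out the first block $\mathbf C_k$:

$$
[\mathbf H_{kj}]_{j\in\mathcal J_k}=\mathbf C_k\mathbf F_k,\qquad \mathbf F_k=[\mathbf I_N\ \ \mathbf T_k].\tag{2}
$$

As noted in [1], the receiver can invert $\mathbf C_k$, so only the row space of (2) affects alignment. The matrix $\mathbf T_k$ gives the affine coordinates of this row space on the Grassmann manifold. It has $D=N^2(|\mathcal J_k|-1)$ complex entries. The matrix $\mathbf F_k$ and the inverses of its $N\times N$ blocks are bounded.

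Let $\mathbf x_{\mathcal J_k}$ be the stacked inputs of $\mathcal J_k$. The normalized noiseless output is

$$
\mathbf r_k(t)=\mathbf C_k(t)^{-1}\sum_j\mathbf H_{kj}(t)\mathbf x_j(t)=\mathbf F_k(t)\mathbf x_{\mathcal J_k}(t)+\mathbf s_k(t).\tag{3}
$$

Here $\mathbf s_k=\mathbf C_k^{-1}\mathbf H_{kk}\mathbf x_k$ in the IC, and $\mathbf s_k=\mathbf 0$ in the X network. In both cases $\mathbf s_k$ is determined by $W_k$, $S$ and $\mathcal H$.

**Definition 1 (CSIT of quality $\alpha$).** Let $\epsilon=P^{-\alpha/2}$. The CSIT has quality $\alpha$ if the following hold for every $k$.

1. $S(t)$ determines an estimate $\hat{\mathbf T}_k(t)$ with $\|\mathbf T_k(t)-\hat{\mathbf T}_k(t)\|\le\Delta\epsilon$.
2. Given $S(t)$, the matrix $\mathbf T_k(t)$ has a density at most $\kappa(t)\epsilon^{-2D}$, where $\kappa(t)\ge1$ is a function of $S(t)$ with $\mathrm E\,\kappa(t)\le\Delta$.

We put $\hat{\mathbf F}_k=[\mathbf I_N\ \ \hat{\mathbf T}_k]$. If $D=0$, both conditions are void.

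### B. Examples

Definition 1 covers the two usual models, after enlarging $\Delta$ if necessary.

- **Additive error.** Let $\mathbf H=\hat{\mathbf H}+\epsilon\tilde{\mathbf H}$ and $S(t)=\hat{\mathbf H}(t)$, where $\tilde{\mathbf H}$ is independent of $\hat{\mathbf H}$ and has bounded support and bounded density. Both conditions hold because the change of variables (2) and its inverse have bounded derivatives.
- **Grassmannian feedback.** As in [1], let each receiver quantize its row space with $\alpha D\log P+O(1)$ bits, using cells of diameter $O(\epsilon)$. Let $S(t)$ be the tuple of indices, and let $\pi$ be the probability of the realized tuple. Condition 2 holds with $\kappa=1+O(\epsilon^{2DK}/\pi)$. This has bounded mean, since there are $O(\epsilon^{-2DK})$ tuples.

## IV. Interference Leakage under Partial CSIT

We divide signal amplitudes into levels, in the manner of [13]. Let

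$$
b=2^{\lceil\sqrt{\log P}\rceil},\quad L=\Big\lceil\frac{\log P}{2\log b}\Big\rceil,\quad A=\Big\lceil\frac{\alpha\log P}{2\log b}\Big\rceil,\quad \beta=2N\log b .
$$

Then $b^L\ge\sqrt P$ and $b^{-A}\le\epsilon<b^{1-A}$. Both $L$ and $\log b$ are $O(\sqrt{\log P})$, and

$$
\beta L=N\log P+O(\sqrt{\log P}),\qquad \beta A=\alpha N\log P+O(\sqrt{\log P}).\tag{4}
$$

Write $\lfloor\mathbf z\rfloor_\ell=\lfloor\mathbf z/b^\ell\rfloor$. For $\mathbf z\in\mathbb C^N$, the quantity $\lfloor\mathbf z\rfloor_{\ell-1}$ determines $\lfloor\mathbf z\rfloor_\ell$, and takes at most $2^\beta$ values given it.

From now on $P$ is large. The notation $X\lesssim Y$ means $X\le Y+O(n\sqrt{\log P})$. Implied constants do not depend on $P$, on $n$ or on the code.

The first part of the next lemma is the leakage bound of [1] in our coordinates. The second part says that the leakage is also spread out at that scale.

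**Lemma 1.** *Let $\|\mathbf u\|_\infty\le b^\lambda$ for an integer $\lambda\geq0$, and put $a=(\lambda-A)^+$.*

1. *$\|(\mathbf F_k-\hat{\mathbf F}_k)\mathbf u\|=O(b^{a+1})$.*
2. *If $\mathbf u$ is fixed and $\lambda$ is the smallest such integer, then*
$$
\Pr\big(\|\mathbf F_k(t)\mathbf u\|_\infty\le1\,\big|\,S(t)\big)=O\big(\kappa(t)\,2^{-\beta(a-1)}\big).
$$

*Proof.* Part 1 follows from $\epsilon b^\lambda\le b^{a+1}$.

Part 2 is trivial for $a\le1$, so let $a\ge2$. Write $\mathbf F_k\mathbf u=\mathbf u_0+\mathbf T_k\mathbf u'$. The event forces $\|\mathbf u_0\|=O(1+\|\mathbf u'\|)$. Since $\|\mathbf u\|_\infty>b^{\lambda-1}\ge b$, it can occur only if $\|\mathbf u'\|$ is at least a constant times $b^{\lambda-1}$.

Rotate the columns of $\mathbf T_k$ so that $\mathbf u'$ lies along the first axis. The event confines the first column to a ball of radius $O(1/\|\mathbf u'\|)$. The other $D-N$ entries lie in discs of radius $\Delta\epsilon$. By the density bound, the probability is $O(\kappa(t)(\epsilon\|\mathbf u'\|)^{-2N})$. Finally, $\epsilon b^{\lambda-1}\ge b^{a-1}$. ∎

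A *pattern* is a vector $\lambda\in\{0,\dots,L\}^n$, and $|\lambda|=\sum_t\lambda(t)$. Given a pattern $\lambda_k$, put $a_k(t)=(\lambda_k(t)-A)^+$ and

$$
\Phi_k=\Big(\lfloor\mathbf x_{\mathcal J_k}(t)\rfloor_{\lambda_k(t)},\ \lfloor\hat{\mathbf F}_k(t)\mathbf x_{\mathcal J_k}(t)\rfloor_{a_k(t)}\Big)_{t\le n}.\tag{5}
$$

Let $\bar{\mathbf r}_k=(\lfloor\mathbf r_k(t)\rfloor)_t$ and $Z=(\lfloor\mathbf x_j(t)\rfloor_L)_{j,t}$. The power constraint gives $H(Z)=O(n)$.

**Lemma 2.** *For every code there are patterns $\lambda_1,\dots,\lambda_K$, which are functions of the messages and of $S$, such that, with $\Lambda=(\lambda_1,\dots,\lambda_K,Z)$,*

$$
H(\bar{\mathbf r}_k\mid W_k,\mathcal H,S)\gtrsim\beta\,\mathrm E|a_k|+H(\Phi_k\mid W_k,S,\Lambda)\qquad\text{for all }k.\tag{6}
$$

*Proof.* See Appendix A. ∎

Thus each slot splits into three ranges at receiver $k$. Above level $\lambda_k(t)$, every interferer contributes its own entropy. In the next $A$ levels only the combination $\hat{\mathbf F}_k\mathbf x_{\mathcal J_k}$ counts, so alignment is possible. Below level $a_k(t)$, leakage fills the signal space.

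Since $H(\Lambda)=O(n\log(L+1))$, conditioning on $\Lambda$ changes any entropy by a negligible amount. The messages are independent of $\mathcal H$ given $S$, and hence so are $\Lambda$ and all quantized inputs.

## V. DoF Analysis

### A. Main results

**Theorem 1.** *Let $K\ge2$, $N\ge1$ and $\alpha\in[0,1]$. Under any CSIT of quality $\alpha$, the DoF region of the IC is the set of nonnegative $(d_1,\dots,d_K)$ such that*

$$
\sum_{k\in\mathcal U}d_k\le N\Big(1+\alpha\big(\tfrac{|\mathcal U|}2-1\big)^+\Big)\quad\text{for all nonempty }\mathcal U\subseteq\{1,\dots,K\}.\tag{7}
$$

*In particular, the sum DoF is $N(1-\alpha+\alpha K/2)$.*

**Theorem 2.** *Let $N=1$ and $2\le K\le M$. Under any CSIT of quality $\alpha$, the sum DoF of the X network is*

$$
1-\alpha+\alpha\,\frac{MK}{M+K-1}.
$$

*Remark 1:* For ten single-antenna users and $\alpha=1/4$, the bounds of [2], [8] give at most $3.25$ DoF, and the exact value is $2$. For the $2\times2$ X network and $\alpha=1/2$, the bounds of [3], [8] give at most $4/3$, and the exact value is $7/6$.

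*Remark 2:* Definition 1 constrains only the knowledge of the $\mathbf T_k$. The converses therefore remain valid if $S$ also reveals the matrices $\mathbf C_k$ and the direct links of the IC, as long as the density condition holds.

### B. Intermediate bounds

The patterns of Lemma 2 differ between receivers and between slots, and a code may couple the slots arbitrarily. To compare the receivers, we reveal the inputs above a common pattern.

**Lemma 3.** *Let $\mu$ be a pattern determined by $(S,\Lambda)$, and let $G=(\lfloor\mathbf x_j(t)\rfloor_{\mu(t)})_{j,t}$. For a reliable code and $n$ large,*

$$
nR_k\lesssim I(W_k;G\mid S,\Lambda)+\beta\,\mathrm E|(\mu-a_k)^+|-H(\Phi_k\mid G,W_k,S,\Lambda).\tag{8}
$$

*Proof.* See Appendix B. ∎

We next average (8) over a nested family of patterns, a device familiar from the Lovász extension of a submodular function.

A *cell* is a pair $c=(t,\ell)$ with $1\le\ell\le L$. Put $\xi_j(c)=\lfloor\mathbf x_j(t)\rfloor_{\ell-1}$. At cell $c$, receiver $k$ is

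- *resolving* if $\ell>\lambda_k(t)$;
- *aligning* if $a_k(t)<\ell\le\lambda_k(t)$;
- *masked* if $\ell\le a_k(t)$.

Let $\theta(c)\in[0,1]$ be weights that are nondecreasing in $\ell$ for each $t$. Order all cells so that $\theta$ is nonincreasing. Both the weights and the order may depend on $(S,\Lambda)$. Let $\xi_j({<}c)$ collect the values of $\xi_j$ at the cells before $c$. Under the conditional law given the realized $(S,\Lambda)$, define

$$
e_j(c)=H\big(\xi_j(c)\mid\xi_j({<}c),W^{-j}\big),\qquad e_{kj}(c)=H\big(\xi_j(c)\mid\xi_j({<}c),W^{-j},W_{kj}\big).
$$

These are functions of $(S,\Lambda)$, and $0\le e_{kj}\le e_j$.

**Lemma 4.** *For every $k$,*

$$
nR_k\lesssim\mathrm E\sum_c\Big[\theta(c)\sum_j\big(e_j(c)-e_{kj}(c)\big)+\big(1-\theta(c)\big)g_k(c)\Big],\tag{9}
$$

*where*

$$
g_k(c)=\begin{cases}\beta-\sum_je_{kj}(c)&\text{if $k$ is resolving,}\\ \beta-\max_je_{kj}(c)&\text{if $k$ is aligning,}\\ 0&\text{if $k$ is masked.}\end{cases}
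$$

*Proof.* See Appendix C. ∎

The last lemma provides the achievable points.

**Lemma 5.** *In the IC, all users can simultaneously achieve $\alpha N/2$ DoF. In the single-antenna X network, all messages can simultaneously achieve $\alpha/(M+K-1)$ DoF. In both cases, any one message can in addition be given $(1-\alpha)N$ DoF.*

*Proof.* See Appendix D. ∎

### C. Proof of Theorem 1

*Converse.* For $|\mathcal U|=1$, (7) is the single-user bound. Otherwise, reveal the messages outside $\mathcal U$ to all receivers. This amounts to silencing those transmitters. In this part of the proof, $K$ stands for $|\mathcal U|\geq2$, and only users in $\mathcal U$ are counted.

For a cell $c=(t,\ell)$, let $p$ be the number of resolving receivers and $q\geq p$ the number of unmasked receivers. Define $p(t,\ell)=\#\{k:\lambda_k(t)<\ell\}$ for all $\ell\ge1$. Then

$$
q(t,\ell)=p(t,\ell+A),\tag{10}
$$

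and both counts are nondecreasing in $\ell$. Choose $\theta=m/(1+m)$, where

$$
m=\begin{cases}0,&q\le1,\\ q/K,&p\le1,\ q\ge2,\\ p-1+(q-p)/K,&p\ge2.\end{cases}
$$

Since $m$ is nondecreasing in $p$ and in $q$, these weights are admissible in Lemma 4.

In the IC, $e_{kk}=0$ and $e_{kj}=e_j$ for $j\ne k$. We claim that at every cell

$$
\sum_kg_k\le q\beta-m\sum_je_j.\tag{11}
$$

- For $q\le1$ this is clear.
- Let $p\le1$ and $q\ge2$, and let $e'\ge e''$ be the two largest of the $e_j$. Each unmasked receiver $k$ subtracts at least $\max_{j\ne k}e_j$, so together they subtract at least $(q-1)e'+e''$. Also $\sum_je_j\le e'+(K-1)e''$. The claim follows from
$$
(q-1)e'+e''-\tfrac qK\big(e'+(K-1)e''\big)=\big(q-1-\tfrac qK\big)(e'-e'')\ge0 .
$$
- Let $p\ge2$. An aligning receiver $k$ subtracts at least $\frac1K\sum_{j\ne k}e_j$. Hence each $e_j$ is subtracted with total coefficient at least $p+(q-p)/K-1$, where the $-1$ allows for the absence of receiver $j$.

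Now sum (9) over $k$. By (11) and $\theta=(1-\theta)m$, the entropies cancel:

$$
n\sum_kR_k\lesssim\beta\,\mathrm E\sum_c\frac q{1+m}.\tag{12}
$$

Put $u(0)=u(1)=0$ and $u(i)=\frac{iK}{K+i}-1$ for $2\le i\le K$. This sequence is nondecreasing, and $u(K)=K/2-1$. We claim that

$$
\frac q{1+m}\le1+u(q)-u(p).\tag{13}
$$

For $p\le1$ this is immediate. For $p\ge2$,

$$
\frac q{1+m}-1=\frac{(K-1)(q-p)}{p(K-1)+q},\qquad u(q)-u(p)=\frac{K^2(q-p)}{(K+p)(K+q)} .
$$

It therefore suffices to show that

$$
f(p,q)=K^2\big(p(K-1)+q\big)-(K-1)(K+p)(K+q)\ge0 .
$$

We have $\partial f/\partial p=(K-1)(K^2-K-q)\ge0$, so we may take $p=2$. The function $f(2,q)$ is affine in $q$, with $f(2,2)=(K+1)(K-2)^2$ and $f(2,K)=K(K-2)^2$. Both values are nonnegative, which proves (13).

By (10), the right side of (13) telescopes within each slot:

$$
\sum_{\ell=1}^L\big[1+u(p(t,\ell+A))-u(p(t,\ell))\big]=L+\sum_{i=1}^A\big[u(p(t,L+i))-u(p(t,i))\big]\le L+A\,u(K).\tag{14}
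$$

Combining (4) with (12)–(14) gives

$$
\sum_kR_k\le N\big(1+\alpha(K/2-1)\big)\log P+O(\sqrt{\log P}),
$$

which implies (7).

*Achievability.* For $\alpha=0$, time sharing suffices. Let $\alpha>0$, let $d$ satisfy (7), and divide all DoF values by $N$. Put $\mathcal U=\{k:d_k>\alpha/2\}$.

If $|\mathcal U|\ne1$, then (7) gives $\sum_{k\in\mathcal U}(d_k-\alpha/2)\le1-\alpha$. So $d$ is achieved by time sharing the additional $1-\alpha$ DoF of Lemma 5 among the users in $\mathcal U$.

If $|\mathcal U|=1$, say $\mathcal U=\{1\}$, let $d'=\max_{k\ne1}d_k$. For a fraction $2d'/\alpha$ of the time, use Lemma 5 and give the additional DoF to user 1. For the remaining time, serve user 1 alone. Every other user obtains $d'$. User 1 obtains $1-d'$, which is at least $d_1$ by (7). ∎

### D. Proof of Theorem 2

Achievability is given by Lemma 5. For the converse, define $p$ and $q$ as above, and choose $\theta=m/(1+m)$ with

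$$
m=\begin{cases}(q-1)^+/M,&p\le1,\\ p-1+(q-p)/M,&p\ge2.\end{cases}
$$

Again $m$ is nondecreasing in $p$ and in $q$.

Let $w_k=1$ if receiver $k$ is resolving and $p\ge2$. Let $w_k=1/M$ for every other unmasked receiver, and $w_k=0$ for masked ones. For each unmasked $k$ we then have $g_k\le\beta-w_k\sum_je_{kj}$.

Put $\omega=(1-\theta)\sum_kw_k$. Explicitly, $\omega=1$ if $p\ge2$, and $\omega=q/(M+q-1)$ if $p\le1$. In every case $m+w_k\le\sum_iw_i$, which is equivalent to $\theta+(1-\theta)w_k\le\omega$.

Order the cells with $p\ge2$ first, by decreasing $m$, and then the others, by decreasing $q$. The first group has $m\ge1$. The second has $m<1$, because $K\le M$. Hence both $\theta$ and $\omega$ are nonincreasing along this order.

Summing (9) over $k$ and using $e_j-e_{kj}\ge0$ gives

$$
n\sum_kR_k\lesssim\beta\,\mathrm E\sum_c\frac q{1+m}+\sum_j\mathrm E\sum_c\omega(c)\Big[\sum_k\big(e_j(c)-e_{kj}(c)\big)-e_j(c)\Big].\tag{15}
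$$

We show that the last term is negligible. For $\tau\in[0,1)$, the cells with $\omega>\tau$ form an initial segment of the order. Let $\Xi$ be the values of $\xi_j$ on this segment. By the chain rule, the expected sum of the bracket over the segment is

$$
\sum_kI(W_{kj};\Xi\mid W^{-j},S,\Lambda)-H(\Xi\mid W^{-j},S,\Lambda).
$$

Since the messages are independent, the sum over $k$ is at most

$$
\sum_kI(W_{kj};\Xi,\Lambda\mid W^{-j},S)\le H(\Xi,\Lambda\mid W^{-j},S).
$$

The difference is thus at most $H(\Lambda)$. Integrating over $\tau$ bounds the last term of (15) by $MH(\Lambda)$, so (12) holds again.

Put $u(0)=0$ and $u(i)=\frac{(M-1)(i-1)}{M+i-1}$ for $i\ge1$. This sequence is nondecreasing, and $u(K)=\frac{MK}{M+K-1}-1$. Inequality (13) is immediate if $p\le1$ or $p=q$. For $2\le p<q$, it reduces to

$$
M\big(p(M-1)+q\big)-(M+p-1)(M+q-1)=(p-1)\big((M-1)^2-q\big)\ge0 .
$$

This holds because $3\le q\le M$ in that case. Equations (14) and (4) now give the stated bound. ∎

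## VI. Conclusion

For the $K$-user IC with equal antenna numbers, and for single-antenna X networks with $M\ge K$, the sum DoF interpolates linearly between its values under finite precision and perfect CSIT. For the IC we obtained the whole region. In both cases it is optimal to align in the lowest fraction $\alpha$ of the signal levels and to send a common message above them.

The results assume independent slots and a common exponent $\alpha$. We have not settled receiver-dependent exponents or X networks with fewer transmitters than receivers. Nor have we treated unequal numbers of transmit and receive antennas, for which even perfect CSIT calls for different converse arguments [15], [16].

## Appendix A: Proof of Lemma 2

The first step is the averaging argument of [8], which is also akin to Kaufman's proof of the projection theorem [14]. The second step selects the dominant scale separately for each codeword.

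Condition throughout on $S$, $W_k$ and $Z$. This can only decrease the left side of (6), and it does not change the law of $\mathcal H$ given $S$. Write $\mathbf x$ for the sequence $\mathbf x_{\mathcal J_k}$. Let $\mathbf x'$ be an independent copy, and let $\bar{\mathbf r}_k'$ be the output that it produces over the same channel. By Jensen's inequality,

$$
H(\bar{\mathbf r}_k\mid\mathcal H)=-\mathrm E\log\Pr(\bar{\mathbf r}_k'=\bar{\mathbf r}_k\mid\mathbf x,\mathcal H)\ge-\mathrm E\log\Pr(\bar{\mathbf r}_k'=\bar{\mathbf r}_k\mid\mathbf x).\tag{16}
$$

Put $\mathbf u(t)=\mathbf x(t)-\mathbf x'(t)$. By (3), equality of the outputs implies $\|\mathbf F_k(t)\mathbf u(t)\|_\infty\le1$ for all $t$.

Let $\lambda(t)$ be the smallest nonnegative integer with $\|\mathbf u(t)\|_\infty\le b^{\lambda(t)}$, and put $a=(\lambda-A)^+$. We have $\lambda(t)\le L$ because both inputs have the same $Z$. By Lemma 1(1), there is a constant $c_0$ such that the outputs can be equal only if

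$$
\|\mathbf u(t)\|_\infty\le b^{\lambda(t)}\quad\text{and}\quad\|\hat{\mathbf F}_k(t)\mathbf u(t)\|_\infty\le c_0b^{a(t)+1}\quad\text{for all }t.\tag{17}
$$

For an arbitrary pattern $\lambda$, let $\pi_\lambda(\mathbf x)$ be the probability of (17) over $\mathbf x'$. The slots are independent given $S$, so Lemma 1(2) yields

$$
\Pr(\bar{\mathbf r}_k'=\bar{\mathbf r}_k\mid\mathbf x)\le b^{O(n)}\prod_t\kappa(t)\sum_\lambda2^{-\beta|a|}\pi_\lambda(\mathbf x).
$$

Define $\lambda_k$ as the lexicographically first pattern that maximizes the summand. There are $(L+1)^n$ patterns, and $\mathrm E\log\kappa(t)\le\log\Delta$. After averaging over the conditioning, (16) therefore gives

$$
H(\bar{\mathbf r}_k\mid W_k,\mathcal H,S)\gtrsim\beta\,\mathrm E|a_k|-\mathrm E\log\pi_{\lambda_k}(\mathbf x).\tag{18}
$$

Let $\Phi^\lambda(\mathbf x)$ denote (5) formed with the pattern $\lambda$. For an integer array $\phi$, let $\nu(\lambda,\phi)$ be the probability that $\Phi^\lambda(\mathbf x')$ is within $(c_0+1)b$ of $\phi$ in every real coordinate. Then $\pi_\lambda(\mathbf x)\le\nu(\lambda,\Phi^\lambda(\mathbf x))$.

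Each array has $b^{O(n)}$ such neighbors, so $\sum_{\lambda,\phi}\nu(\lambda,\phi)\le(L+1)^nb^{O(n)}$. Gibbs' inequality now gives

$$
H(\lambda_k,\Phi_k\mid W_k,S,Z)\lesssim-\mathrm E\log\nu(\lambda_k,\Phi_k)\le-\mathrm E\log\pi_{\lambda_k}(\mathbf x).
$$

The left side is at least $H(\Phi_k\mid W_k,S,\Lambda)$. Together with (18), this proves (6). ∎

## Appendix B: Proof of Lemma 3

Given $\bar{\mathbf r}_k$, the sequence $\mathbf C_k^{-1}\mathbf y_k$ is known up to a bounded term plus Gaussian noise whose covariance is bounded above and below. It therefore carries only $O(n)$ further bits about the messages. By Fano's inequality and Lemma 2,

$$
nR_k\lesssim I(W_k;\bar{\mathbf r}_k\mid\mathcal H,S)\lesssim H(\bar{\mathbf r}_k\mid\mathcal H,S,\Lambda)-\beta\,\mathrm E|a_k|-H(\Phi_k\mid W_k,S,\Lambda).\tag{19}
$$

Let $\sigma(t)=\max\{\mu(t),a_k(t)\}$ and $J=(\lfloor\mathbf r_k(t)\rfloor_{\sigma(t)})_t$. All quantities below are conditioned on $(\mathcal H,S,\Lambda)$. Counting the levels below $\sigma$ gives

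$$
H(\bar{\mathbf r}_k)\le H(J)+\beta\,\mathrm E|\sigma|.\tag{20}
$$

The variable $J$ can be nearly recovered in two ways.

- $G$ locates every input of slot $t$ within $O(b^{\mu(t)})$. Hence $H(J\mid G)=O(n)$.
- Write $\mathbf r_k=\mathbf s_k+\hat{\mathbf F}_k\mathbf x_{\mathcal J_k}+(\mathbf F_k-\hat{\mathbf F}_k)\mathbf x_{\mathcal J_k}$. The first term is determined by $W_k$. The variable $\Phi_k$ locates the second term within $O(b^{a_k(t)})$. By Lemma 1(1), it locates the third within $O(b^{a_k(t)+1})$. Hence $H(J\mid\Phi_k,W_k)=O(n\log b)$.

It follows that

$$
\begin{aligned}
H(J)&=I(W_k;J)+I(J;\Phi_k\mid W_k)+H(J\mid\Phi_k,W_k)\\
&\le I(W_k;G)+I(G;\Phi_k\mid W_k)+2H(J\mid G)+H(J\mid\Phi_k,W_k)\\
&\lesssim I(W_k;G)+I(G;\Phi_k\mid W_k).
\end{aligned}
$$

The conditioning on $\mathcal H$ can be dropped from the last two terms by conditional independence. Substituting into (20) and (19), and using $\sigma-a_k=(\mu-a_k)^+$, gives (8). ∎

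## Appendix C: Proof of Lemma 4

Fix $\tau\in[0,1)$ and let $\mathcal C=\{c:\theta(c)>\tau\}$. This set is an initial segment of the order. Since $\theta$ is nondecreasing in $\ell$, it also has the form $\{(t,\ell):\ell>\mu(t)\}$ for a pattern $\mu$. Given $\Lambda$, the variable $G$ of Lemma 3 is equivalent to $(\xi_j(c))_{j,\,c\in\mathcal C}$. We treat the three terms of (8) in turn.

*First term.* By the independence of the messages and the chain rule,

$$
\begin{aligned}
I(W_k;G\mid S,\Lambda)&\le I(W_k;G,\Lambda\mid S)\le\sum_jI(W_{kj};G,\Lambda\mid W^{-j},S)\\
&\lesssim\sum_jI(W_{kj};G\mid W^{-j},S,\Lambda)=\mathrm E\sum_{c\in\mathcal C}\sum_j\big(e_j(c)-e_{kj}(c)\big).
\end{aligned}
$$

*Second term.* The quantity $|(\mu-a_k)^+|$ is the number of cells outside $\mathcal C$ at which receiver $k$ is unmasked. Call this set of cells $\mathcal B$.

*Third term.* Fix $(S,\Lambda)$. For $c=(t,\ell)\in\mathcal B$, define

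$$
v(c)=\begin{cases}\xi_{\mathcal J_k}(c)&\text{if $k$ is resolving,}\\ \lfloor\hat{\mathbf F}_k(t)\,\xi_{\mathcal J_k}(c)\rfloor&\text{if $k$ is aligning.}\end{cases}
$$

In the first case, $\Phi_k$ determines $v(c)$. In the second case, $\Phi_k$ determines $\lfloor\hat{\mathbf F}_k(t)\mathbf x_{\mathcal J_k}(t)\rfloor_{\ell-1}$, which differs from $v(c)$ by a bounded vector. So $\Phi_k$ determines all the $v(c)$ up to $O(nL)$ bits.

Both $G$ and the earlier values of $v$ are functions of $\xi({<}c)$, the earlier cells of all transmitters. The chain rule therefore gives

$$
H(\Phi_k\mid G,W_k)\gtrsim\sum_{c\in\mathcal B}H\big(v(c)\mid\xi({<}c),W_k\big).\tag{21}
$$

Note that $e_{kj}=0$ for $j\notin\mathcal J_k$. We bound each term of (21) as follows.

- At a resolving cell, expand the term over $j\in\mathcal J_k$ by the chain rule. Adding $W^{-j}$ to the conditioning of the $j$-th summand shows that the term is at least $\sum_je_{kj}(c)$.
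- At an aligning cell, fix $j\in\mathcal J_k$ and add $W^{-j}$ to the conditioning. Such cells exist only when $\alpha>0$, so $\epsilon$ is small and the $j$-th block of $\hat{\mathbf F}_k$ has a bounded inverse. Hence $v(c)$ determines the integer vector $\xi_j(c)$ up to $O(1)$ choices. The term is thus at least $\max_je_{kj}(c)-O(1)$.

Altogether,

$$
nR_k\lesssim\mathrm E\Big[\sum_{c\in\mathcal C}\sum_j\big(e_j(c)-e_{kj}(c)\big)+\sum_{c\notin\mathcal C}g_k(c)\Big],
$$

with an error term uniform in $\tau$. The order, and hence $e_j$ and $e_{kj}$, does not depend on $\tau$. A cell belongs to $\mathcal C$ for a set of $\tau$ of measure $\theta(c)$. Integrating over $\tau$ gives (9). ∎

## Appendix D: Proof of Lemma 5

We superpose an upper layer of power $P/2$ and a lower layer of power at most $P^\alpha/2$ per transmitter. The upper layer is a Gaussian codeword sent by one transmitter. Every receiver can decode it at rate $(1-\alpha)N\log P-O(1)$, treating the lower layer as noise, and then subtract it. It remains to construct the lower layer for $\alpha>0$. We use the monomial precoders of [2], [3].

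*Interference channel.* Let $z_1(t),\dots,z_\Gamma(t)$ be the entries of all the $\hat{\mathbf T}_k(t)$. Fix an integer $r$ and a block of $n_0=r^\Gamma+(r+1)^\Gamma$ slots. Let $\mathbf V_r$ be the matrix with $n_0$ rows whose columns are the sequences $\prod_iz_i(t)^{s_i}$ with $0\le s_i<r$. Each transmit antenna sends independent Gaussian streams, with power of order $P^\alpha$, along the columns of $\mathbf V_r$.

Receiver $k$ forms $\mathbf C_k^{-1}\mathbf y_k$. Replacing $\mathbf F_k$ by $\hat{\mathbf F}_k$ changes the interference by a term of power $O(\epsilon^2P^\alpha)=O(1)$. After this replacement, the interference on each of the $N$ components lies in the column span of $\mathbf V_{r+1}$.

The desired and interfering directions form a square matrix of size $Nn_0$. First evaluate the precoders at the true $\mathbf T_l(t)$. The determinant of this matrix is then a polynomial in the entries of the $\mathbf T_l(t)$ and of $\mathbf C_k(t)^{-1}\mathbf H_{kk}(t)$.

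This polynomial is nonzero. Indeed, set the latter matrices equal to $\gamma(t)\mathbf I_N$. The determinant becomes, up to sign, the $N$-th power of $\det[\operatorname{diag}(\gamma)\mathbf V_r\ \ \mathbf V_{r+1}]$. The columns of that matrix are distinct monomials evaluated at $n_0$ independent points.

The variables have a joint density that is bounded, on a bounded set, uniformly in $P$. For each $\eta>0$, the inverse of the matrix is therefore bounded by a constant with probability at least $1-\eta$. This remains true with the actual precoders, which differ by $O(\epsilon)$.

Zero forcing thus gives each user $Nr^\Gamma$ streams per block, each of rate at least $(1-\eta)\alpha\log P-O(1)$. Letting $\eta\to0$ and $r\to\infty$ yields $\alpha N/2$ DoF per user.

*X network.* Let $\mathbf V_r^{(k)}$ be built in the same way from the $\Gamma=(K-1)(M-1)$ entries of the $\hat{\mathbf T}_l$ with $l\ne k$. Use blocks of $n_0=Mr^\Gamma+(K-1)(r+1)^\Gamma$ slots. Let $\zeta_k(t)$ be independent, uniform on the unit disc, and known to all nodes.

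Every message for receiver $k$ is sent along $\operatorname{diag}(\zeta_k)\mathbf V_r^{(k)}$. At any other receiver, these $M$ messages fall within the span of $\operatorname{diag}(\zeta_k)\mathbf V_{r+1}^{(k)}$, up to leakage of bounded power.

At receiver $k$, the desired directions are those of $\operatorname{diag}(\zeta_k)\mathbf V_r^{(k)}$ multiplied by the $M$ entries of $\mathbf F_k$. When the precoders are evaluated at the true channels, these directions and the interfering ones are again distinct monomials. The preceding argument gives each message $\alpha r^\Gamma/n_0$ DoF, which tends to $\alpha/(M+K-1)$. A good realization of the $\zeta_k$ can be fixed as part of the code. ∎
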